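\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\bi{\mathbf{i}}
\def\ind{\operatorname{ind}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title{Existence and Global Robustness of Bound States in the Continuum through an Index Formula for Sliding Gratings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bound states in the continuum (BICs) of periodic dielectric layers, for both polarizations in two dimensions and for Maxwell's equations in three. A local index shows that a given BIC survives small perturbations. We compute the sum of the indices of all BICs, at a prescribed frequency and Bloch wave vector, over a compact family of structures that is invariant under lateral sliding. The sum is an explicit weighted count of the guided modes of the unpatterned members of the family. It does not depend on the shapes or contrasts of the other members. The formula needs no symmetry of the structures, no small parameter and no nondegeneracy, and it allows any number of open diffraction orders. It implies that every slab above an explicit cutoff thickness, apart from a discrete set of thicknesses, can be perforated so as to carry a BIC at the prescribed point. For Maxwell's equations and sufficiently high contrast, no thinner structure can carry one. We also show that branches of BICs issuing from guided modes are never compact, and that the number of parameters in the formula is optimal for the Helmholtz equation.
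\end{abstract}

\noindent\textbf{Keywords:} Bound states in the continuum, Helmholtz equation, Maxwell's equations, Mapping degree, Circle actions, Global bifurcation

\section{Introduction}

A periodic dielectric layer may support a field that decays away from the layer, although plane waves with the same frequency and Bloch wave vector propagate in the surrounding medium. Such a field is a bound state in the continuum (BIC). BICs are the obstruction to uniqueness in the diffraction problem \cite{BS}, and perturbing them produces the sharp resonances used in many photonic devices \cite{Hsu16}.

Existence is well understood when a symmetry or a shorter period separates the field from the radiation \cite{BS,ELV,SV}. Other BICs, such as those of \cite{PE,Hsu13}, are known mainly from computation and experiment. The available existence arguments typically use an asymptotic regime, such as subwavelength cylinders \cite{NS} or two distant total reflectors \cite{CP}. The difficulty grows with the number $n$ of open radiation channels. Without symmetry, a BIC at a given frequency and Bloch wave vector imposes $2n+1$ real conditions \cite{AYLL,Kr}.

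Topological methods have been used chiefly to study persistence. Zhen et al.\ \cite{Zhen} attached a winding number to BICs in photonic crystal slabs. Yuan and Lu \cite{YL} proved the robustness of generic propagating BICs by a convergent perturbation series. The closest work to ours is that of Lu and Zhou \cite{LZ}. For the two-dimensional Helmholtz equation, they assign a mapping degree to a simple isolated BIC and prove that a nonzero degree implies local robustness. These theories start from a BIC whose existence is assumed. They do not say whether a family of structures contains a BIC, or whether its BICs can all be removed by a large deformation.

We answer both questions for families that are invariant under lateral translation. A basic example is a stack of $n+1$ gratings, each of which can slide sideways and can be filled continuously from an empty layer to a solid one. Finitely many members of such a family are unpatterned. Our main result, Theorem~\ref{thm:main}, expresses the total index of the BICs in the family through the guided modes of these members. For a grating with a single open order it reads
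\[
 \text{total index}=\sum_{\text{unpatterned members}}\pm\sum_{m\neq0}m^{2}g_m ,
\]
where $g_m$ counts the guided modes of Fourier order $m$ below the given frequency. The right-hand side requires only ordinary differential equations. When it is nonzero a BIC exists, and no change in the patterned members that respects the sliding invariance can remove all BICs. To our knowledge, this is the first formula of its kind.

The weights in the formula are perfect squares, because each diffraction order radiates both upward and downward. Contributions of different guided modes therefore cannot cancel. This yields the global continuation of BICs from guided modes (Theorem~\ref{thm:branch}). It also yields BICs in single-layer binary gratings and photonic crystal slabs at a prescribed frequency and wave vector (Theorem~\ref{thm:pattern}). Combined with an energy estimate, this determines the minimal thickness of a structure with such a BIC (Theorem~\ref{thm:thick}); a related cutoff in frequency was found with a semi-analytical model in \cite{OBHS}. Finally, Theorem~\ref{thm:sharp} shows for the Helmholtz equation that fewer than $2n+1$ parameters never suffice.

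Several ideas come from elsewhere. The formula is modeled on the localization theorem for circle actions \cite{AB,BV}, although our proof uses only degree theory. Eigenvalue crossings forced by topology appear in \cite{Lax,FRS}, and a sliding phase serves as a topological parameter in \cite{Th}. The continuation argument is that of Rabinowitz \cite{Ra}. Our operator formulation is of Birman--Schwinger type, and our parametrization of binary patterns comes from the Markov moment problem \cite{KN}.

Section~\ref{sec:form} fixes the setting, and Section~\ref{sec:op} reduces the problem to a compact self-adjoint operator. The index is defined in Section~\ref{sec:index} and computed in Section~\ref{sec:global}. Section~\ref{sec:exist} contains the existence theorems and an example. Section~\ref{sec:sharp} treats the number of parameters, and Section~\ref{sec:end} lists open questions.

\section{Problem formulation and notation}\label{sec:form}

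Let $\ell\in\{1,2\}$ be the number of periodic directions, and set
\[
 \mathbb T=(\mathbb R/2\pi\mathbb Z)^{\ell},\qquad
 \Omega=\mathbb T\times\mathbb R,\qquad
 \Omega_0=\mathbb T\times(-d_0,d_0).
\]
Points of $\Omega$ are written $(x,y)$. A \emph{structure} is a measurable dielectric function $\epsilon$ with
\[
 1\le\epsilon\le\epsilon_{\max}\ \text{in }\Omega,\qquad \epsilon=1\ \text{outside }\Omega_0 .
\]
A family of structures is \emph{continuous} if $d_0$ and $\epsilon_{\max}$ can be chosen locally uniformly and $\epsilon-1$ is continuous in $L^1(\Omega)$. Interfaces may thus move, merge or disappear.

We write the electric field as $u(x,y)e^{\bi\beta\cdot x}$, with Bloch wave vector $\beta\in\mathbb R^\ell$. At frequency $k>0$ it satisfies
\begin{equation}\label{eq:gov}
 \mathcal Lu=k^2\epsilon u\quad\text{in }\Omega
\end{equation}
in the sense of distributions. With $\nabla_\beta=\nabla+\bi(\beta,0)$, we consider three cases, in which $\nu$ denotes the number of polarizations.
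\begin{enumerate}
\item[(E)] E-polarization: $\ell=1$, $u$ is scalar, $\mathcal L=-\nabla_\beta\cdot\nabla_\beta$ and $\nu=1$.
\item[(H)] H-polarization: $\ell=1$, $u\in\mathbb C^2$, $\mathcal L=\nabla_\beta\times\nabla_\beta\times$ and $\nu=1$.
\item[(M)] Maxwell's equations: $\ell=2$, $u\in\mathbb C^3$, $\mathcal L=\nabla_\beta\times\nabla_\beta\times$ and $\nu=2$.
\end{enumerate}
Case (E) is the equation studied in \cite{LZ}. Statements apply to all three cases unless we say otherwise.

Expand $u=\sum_{m\in\mathbb Z^\ell}u_m(y)e^{\bi m\cdot x}$, let $\widehat u_m(\zeta)$ be the Fourier transform of $u_m$, and put $\xi=(m+\beta,\zeta)$. The symbol of $\mathcal L$ is $|\xi|^2P(\xi)$. Here $P=1$ in case (E), and $P=I-\xi\xi^T/|\xi|^2$ otherwise. In each case $P$ is an orthogonal projection of rank $\nu$.

Throughout, $(\beta,k)$ is fixed. We assume that $|m+\beta|\ne k$ for all $m$, and that the set of \emph{open} orders
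\[
 Z_0=\{m\in\mathbb Z^\ell:|m+\beta|<k\}
\]
has $N_0\ge1$ elements. The other orders are \emph{closed}. We set $\alpha_m=(k^2-|m+\beta|^2)^{1/2}$ for open orders and $\kappa_m=(|m+\beta|^2-k^2)^{1/2}$ for closed ones. The number of open channels is
\[
 n=2\nu N_0 .
\]

\begin{definition}
A \emph{BIC} is a nonzero solution $u\in L^2(\Omega)$ of \eqref{eq:gov}. It is \emph{simple} if it is unique up to a scalar factor. A structure is \emph{layered} if it is independent of $x$. It is \emph{primitive} if it is invariant under no nonzero translation of $\mathbb T$.
\end{definition}

\begin{remark}
In a structure that is not primitive, a BIC may be an ordinary guided mode of a shorter period. Primitivity excludes this. Suppose also that no nontrivial orthogonal symmetry of $\mathbb Z^\ell$ fixes $\beta$ modulo $\mathbb Z^\ell$; for $\ell=1$ this means $2\beta\notin\mathbb Z$. The only remaining spatial symmetry that can preserve $\beta$ is a mirror or glide reversing $y$. It exchanges upward and downward channels, so both of its parities radiate. A BIC in this situation is therefore not protected by symmetry.
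\end{remark}

Let $\epsilon$ be layered and let $m$ be closed. A \emph{guided mode} of order $m$ and frequency $\omega\in(0,k]$ is a nonzero $L^2$ solution $u_m(y)e^{\bi m\cdot x}$ of $\mathcal Lu=\omega^2\epsilon u$. Let $g_m(\epsilon)$ be the number of these modes with $\omega<k$, counted with multiplicity. We call $\epsilon$ \emph{nonresonant} if no closed order has a guided mode with $\omega=k$.

Fix a sliding direction $s\in\mathbb Z^\ell$, with $s=1$ if $\ell=1$, and define
\begin{equation}\label{eq:Phi}
 \Phi(\epsilon)=\sum_{m\notin Z_0}g_m(\epsilon)\prod_{m'\in Z_0}\bigl(s\cdot(m-m')\bigr)^{2\nu}.
\end{equation}
The sum is finite by Lemma~\ref{lem:layer} below.

\begin{definition}\label{def:slide}
Let $X$ be a compact oriented smooth manifold of dimension $2n+2$ without boundary. Let $\mathbb S^1=\mathbb R/2\pi\mathbb Z$ act smoothly on $X$, and freely outside a finite set $X_0$ of fixed points. A \emph{sliding family} is a continuous family $(\epsilon_\delta)_{\delta\in X}$ such that
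\begin{equation}\label{eq:slide}
 \epsilon_{\theta\cdot\delta}(x,y)=\epsilon_\delta(x-\theta s,y),\qquad\theta\in\mathbb S^1,
\end{equation}
and such that $\epsilon_\delta$ is layered and nonresonant for every $\delta\in X_0$.
\end{definition}

Near $\delta\in X_0$ the action can be linearized. Since it is free away from $\delta$, there are coordinates $z\in\mathbb C^{n+1}$ in which $\theta\cdot z=e^{\bi\theta}z$. We put $\sigma(\delta)=1$ if their complex orientation is that of $X$, and $\sigma(\delta)=-1$ otherwise.

Points of one orbit describe translates of one structure. The effective parameter space is therefore
\[
 Y=(X\setminus X_0)/\mathbb S^1,\qquad\dim Y=2n+1 .
\]
We orient $Y$ so that a positive frame of $Y$, followed by the generator of the action, is positive in $X$. In case (E) we have $\dim Y=4N_0+1$. This equals the number of parameters, frequency included, in the case without symmetry of \cite{LZ}.

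\section{The BIC problem in $\Omega_0$}\label{sec:op}

\subsection{Integral formulation}

Let $\mathbb H$ be the space of square-integrable fields on $\Omega_0$, extended by zero, and let $\mathbb H_m$ be the subspace of order $m$. Let $\Pi$ and $K$ be the compressions to $\mathbb H$ of the Fourier multipliers
\[
 I-P(\xi)\qquad\text{and}\qquad\mathrm{p.v.}\,\frac{k^2P(\xi)}{|\xi|^2-k^2}.
\]
The principal value is taken in $\zeta$, and is needed only for open orders. Define the radiation operator
\[
 BJ=\bigl(P(m+\beta,\pm\alpha_m)\,\widehat J_m(\pm\alpha_m)\bigr)_{m\in Z_0,\,\pm}.
\]
It maps $\mathbb H$ onto a space $W$ of dimension $n$, with $2\nu$ coordinates for each open order.

\begin{lemma}\label{lem:free}
We have $0\le\Pi\le I$, and $K$ is compact and self-adjoint. For $J\in\mathbb H$, the equation $(\mathcal L-k^2)u=k^2J$ has a solution $u\in L^2(\Omega)$ if and only if $BJ=0$. This solution is unique, and $u|_{\Omega_0}=(K-\Pi)J$.
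\end{lemma}

\begin{proof}
The first multiplier is an orthogonal projection. The second is real and symmetric. Split it with a smooth cutoff around its finitely many poles. The part near the poles is a compactly supported distribution, so it gives an operator with a smooth kernel. The rest is bounded and tends to zero as $|\xi|\to\infty$, so its compression is a norm limit of Hilbert--Schmidt operators. Hence $K$ is compact.

The equation is equivalent to
\begin{equation}\label{eq:fourier}
 (I-P)\widehat u_m=-(I-P)\widehat J_m,\qquad(|\xi|^2-k^2)P\widehat u_m=k^2P\widehat J_m .
\end{equation}
The factor $|\xi|^2-k^2$ vanishes only at $\zeta=\pm\alpha_m$ with $m\in Z_0$. These zeros are simple, and $P\widehat J_m$ is smooth near them. Thus \eqref{eq:fourier} has an $L^2$ solution exactly when $BJ=0$. The quotient then agrees with its principal value.
\end{proof}

For a structure $\epsilon$, let $Q$ be multiplication by $(\epsilon-1)^{1/2}$ and set
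\begin{equation}\label{eq:C}
 G=I+Q\Pi Q,\qquad R=QG^{-1/2},\qquad C_\epsilon=R^*KR,\qquad B_\epsilon=BR .
\end{equation}
The operator $C_\epsilon$ is compact and self-adjoint. In a family we write $C_\delta$ and $B_\delta$.

\begin{lemma}\label{lem:op}
The following statements hold.
\begin{enumerate}[label=(\roman*).]
\item The space of $L^2$ solutions of \eqref{eq:gov} is isomorphic to $\ker(I-C_\epsilon)\cap\ker B_\epsilon$.
\item In a continuous family, $C_\delta$ and $B_\delta$ are norm continuous.
\item The parameters with a BIC form a closed set. On any compact set of parameters without a BIC, there is $c>0$ such that
\begin{equation}\label{eq:lower}
 \|(I-C_\delta)f\|+\|B_\delta f\|\ge c\|f\|,\qquad f\in\mathbb H .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $u$ be a solution. Put $w=Qu|_{\Omega_0}$ and $f=G^{1/2}w$, so that $J=(\epsilon-1)u=Rf$. Lemma~\ref{lem:free} gives $BJ=0$ and $w=Q(K-\Pi)Qw$. These identities say that $B_\epsilon f=0$ and $f=C_\epsilon f$. If $f=0$, then $J=0$ and $u=0$.

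Conversely, let $f$ lie in both kernels, and put $w=G^{-1/2}f$ and $J=Qw$. Lemma~\ref{lem:free} provides $u\in L^2(\Omega)$ with $Qu=Q(K-\Pi)Qw=w$. Hence $(\epsilon-1)u=J$, and $u$ solves \eqref{eq:gov}.

(ii). Along a convergent sequence of parameters, the operators $Q$ are uniformly bounded and converge strongly. The same then holds for $G$, $G^{-1/2}$, $R$ and $R^*$. Since $K$ and $B$ are compact, $R^*KR$ and $BR$ converge in norm.

(iii). Suppose that $\delta_j\to\delta$ and that the left side of \eqref{eq:lower} tends to zero for unit vectors $f_j$. By (ii) and the compactness of $C_\delta$, a subsequence converges to a unit vector in both kernels at $\delta$. This proves both assertions.
\end{proof}

Let $U_\theta f(x,y)=f(x-\theta s,y)$. This operator multiplies $\mathbb H_m$ by $e^{-\bi\theta s\cdot m}$. We let $U_\theta$ act by the same factor on the coordinates of $W$ that belong to order $m$. It commutes with $\Pi$, $K$ and $B$, so \eqref{eq:slide} gives
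\begin{equation}\label{eq:equiv}
 C_{\theta\cdot\delta}U_\theta=U_\theta C_\delta,\qquad B_{\theta\cdot\delta}U_\theta=U_\theta B_\delta .
\end{equation}

\subsection{Layered structures}

If $\epsilon$ is layered, then $C_\epsilon$ preserves each $\mathbb H_m$, and $B_\epsilon$ vanishes on $\mathbb H_m$ for closed $m$.

\begin{lemma}\label{lem:layer}
Let $\epsilon$ be layered.
\begin{enumerate}[label=(\roman*).]
\item The structure has no BIC if and only if it is nonresonant.
\item For closed $m$, $g_m(\epsilon)$ is the number of eigenvalues of $C_\epsilon|_{\mathbb H_m}$ larger than $1$. In particular, $\sum_m g_m(\epsilon)<\infty$.
\item If $\widetilde\epsilon\ge\epsilon$ is layered, then $g_m(\widetilde\epsilon)\ge g_m(\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Each Fourier component of a BIC solves \eqref{eq:gov}. For open $m$ we have $u_m''+\alpha_m^2u_m=0$ in $|y|>d_0$, so $u_m$ vanishes there. In case (E), the pair $(u_m,u_m')$ solves a linear first-order system with bounded coefficients. In the other cases the tangential electric and magnetic components do so, and they determine the field. Hence $u_m\equiv0$, and only closed orders contribute.

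(ii). Replace $k$ by $\omega\in(0,k]$ in the definition of $K|_{\mathbb H_m}$, and call the result $K_m(\omega)$. Its multiplier has no poles. By the proof of Lemma~\ref{lem:op}(i), the guided modes of frequency $\omega$ correspond to the eigenvalue $1$ of $R^*K_m(\omega)R$.

The operators $\omega^{-2}K_m(\omega)$ are nonnegative, uniformly bounded, norm continuous and nondecreasing in $\omega$. By the min--max principle, each eigenvalue of $R^*K_m(\omega)R$ is continuous, tends to zero with $\omega$, and increases strictly where it is positive. It exceeds $1$ at $\omega=k$ if and only if it equals $1$ at some $\omega<k$, and that $\omega$ is unique.

(iii). The nonzero eigenvalues in (ii) are those of $K_m(k)^{1/2}RR^*K_m(k)^{1/2}$. Moreover,
\[
 (RR^*v,v)=\max_{w\in\mathbb H}\bigl\{2\operatorname{Re}(Qw,v)-\|w\|^2-(\Pi Qw,Qw)\bigr\}.
\]
When $Q$ increases, the same value of $Qw$ can be produced by a vector $w$ of no larger norm. Hence $RR^*$ is nondecreasing in $\epsilon$.
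\end{proof}

\section{Index for a set of BICs}\label{sec:index}

We cannot assume that the BICs of a family are simple or isolated. We therefore define an index for compact sets of parameters, first in finite dimensions.

\subsection{The finite-dimensional index}

Let $\mathbb V$ and $\mathbb W$ be Hermitian vector bundles over $Y$, with $\mathbb W$ of rank $n$. A \emph{pair} $(A,D)$ consists of a continuous self-adjoint endomorphism $A$ of $\mathbb V$ and a continuous homomorphism $D:\mathbb V\to\mathbb W$. A point of $Y$ is \emph{singular} if $\ker A\cap\ker D\ne\{0\}$ there.

Let $\mathbb P(\mathbb V)$ be the manifold of complex lines $L$ in the fibers of $\mathbb V$. The component of $A|_L$ along $L$ is a real scalar. Thus $L\mapsto(A|_L,D|_L)$ is a section of the bundle
\begin{equation}\label{eq:bundle}
 \mathbb R\oplus\Hom(L,L^\perp)\oplus\Hom(L,\mathbb W)
\end{equation}
over $\mathbb P(\mathbb V)$. Its zeros project onto the singular set. The real rank of \eqref{eq:bundle} and the dimension of $\mathbb P(\mathbb V)$ both equal $2n-1+2\operatorname{rank}\mathbb V$. Both are oriented by their complex structures and the orientations of $\mathbb R$ and $Y$.

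Let $O\subset Y$ be open and meet the singular set in a compact set. Define $\ind(A,D;O)$ as the Euler number of this section over $O$. This is the signed number of zeros of a nearby transversal section \cite[Chapter 5]{Hi}.

\begin{lemma}\label{lem:finite}
The index has the following properties.
\begin{enumerate}[label=(\roman*).]
\item It depends only on the pair near the singular set, is additive over disjoint open sets, and vanishes if there are no singular points.
\item It is invariant under a homotopy whose singular set in $O\times[0,1]$ is compact.
\item Let $\mathbb V=\mathbb V_1\oplus\mathbb V_2$ orthogonally and $A=A_1\oplus A_2$, with $A_2$ invertible on $O$. Then $\ind(A,D;O)=\ind(A_1,D|_{\mathbb V_1};O)$.
\item If $\mathbb V$ has rank one and both bundles are trivialized over a coordinate ball $O$, then the index is the Brouwer degree of $(A,D):O\to\mathbb R\times\mathbb C^n$ at $0$.
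\end{enumerate}
\end{lemma}

\begin{proof}
Statements (i), (ii) and (iv) are standard properties of the Euler number.

In (iii), all zeros lie in $\mathbb P(\mathbb V_1)$. A nearby line $L$ is the graph of a map $T\in\Hom(L_1,\mathbb V_2)$ with $L_1\in\mathbb P(\mathbb V_1)$. Identify $L$ with $L_1$, and $L^\perp$ with $L_1^\perp$, by orthogonal projection. The component of the section in $\Hom(L_1,\mathbb V_2)$ is then $(A_2-a)T$, where $a$ is its real component. Near the zeros, $A_2-a$ is a complex-linear isomorphism and so preserves orientation. At $T=0$ the other components form the section of $(A_1,D|_{\mathbb V_1})$. The product rule for the degree gives the claim.
\end{proof}

\subsection{The BIC index}

Consider a sliding family, and let $\Sigma\subset Y$ be the set of orbits with a BIC. By Lemmas~\ref{lem:op}(iii) and \ref{lem:layer}(i), $\Sigma$ is compact.

Choose increasing finite-dimensional subspaces $V_N\subset\mathbb H$ with dense union, each a sum of subspaces of the $\mathbb H_m$. Let $E_N$ be the orthogonal projection onto $V_N$, and put
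\[
 A^N_\delta=I-E_NC_\delta E_N .
\]
By Lemma~\ref{lem:op}(ii), $A^N_\delta\to I-C_\delta$ in norm, uniformly on $X$. Form the bundles
\[
 \mathbb V_N=\bigl((X\setminus X_0)\times V_N\bigr)/\mathbb S^1,\qquad
 \mathbb W=\bigl((X\setminus X_0)\times W\bigr)/\mathbb S^1,
\]
where $\theta$ acts on the second factors by $U_\theta$. Pairs on these bundles are the same as families of matrices that satisfy \eqref{eq:equiv}. We call such families \emph{equivariant}. In particular, the restrictions of $A^N_\delta$ and $B_\delta$ to $V_N$ form a pair.

\begin{definition}\label{def:index}
Let $O\subset Y$ be open with $\Sigma\cap O$ compact. Choose an open set $O'\supset\Sigma\cap O$ with compact closure in $O$. The \emph{BIC index} of $O$ is
\[
 \ind(O)=\ind(A^N_\delta,B_\delta;O')\qquad\text{for large }N .
\]
We call $\ind(Y)$ the \emph{total index} of the family.
\end{definition}

\begin{lemma}\label{lem:index}
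The BIC index is well defined. It is additive, vanishes if $O$ contains no BIC, and is invariant under continuous deformations of the sliding family for which the BICs in $O\times[0,1]$ form a compact set.
\end{lemma}

\begin{proof}
The bound \eqref{eq:lower} holds over $\partial O'$. For large $N$ the operator $A^N_\delta$ is within distance $c/2$ of $I-C_\delta$, so its pair has no singular point on $\partial O'$. For $N'>N$, the same is true along the linear homotopy from $A^{N'}_\delta$ to $A^N_\delta$ on $V_{N'}$. The latter operator is the identity on $V_{N'}\ominus V_N$. Lemma~\ref{lem:finite}(ii) and (iii) give independence of $N$. The other assertions, and independence of $O'$, follow from Lemma~\ref{lem:finite}(i) and (ii), after applying \eqref{eq:lower} on the compact sets involved.
\end{proof}

At a simple isolated BIC the index is a mapping degree. It is the counterpart, at fixed frequency, of the index in \cite{LZ}.

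\begin{lemma}\label{lem:local}
Let $\delta_*$ represent an isolated point of $\Sigma$ with a simple BIC. For all real $t$ outside a discrete set, $1$ is a simple eigenvalue of $C_\delta+tB_\delta^*B_\delta$ at $\delta_*$. Continue it to a continuous eigenpair $(\lambda_\delta,f_\delta)$ on a small ball $O$ in a slice transverse to the orbit. Then
\[
 \ind(O)=\deg\bigl(\delta\mapsto(1-\lambda_\delta,B_\delta f_\delta),\,O,\,0\bigr).
\]
\end{lemma}

\begin{proof}
Let $f_*$ span the common kernel at $\delta_*$. The operator $I-C_{\delta_*}-tB_{\delta_*}^*B_{\delta_*}$ preserves $f_*^\perp$. Taking the imaginary part of its quadratic form shows that it is injective there for $t=\bi$. The first claim follows from the analytic Fredholm theorem.

Adding multiples of $B_\delta^*B_\delta$ to $C_\delta$ changes neither $\Sigma$ nor the singular sets of the approximating pairs, so it preserves the index. For large $N$ the approximation has exactly one eigenvalue near $1$, and its eigenpair can be chosen to converge to $(\lambda_\delta,f_\delta)$ uniformly on $\overline O$. Over a ball, the resulting splitting of $V_N$ can be made constant by a homotopy of unitary frames. Now apply Lemma~\ref{lem:finite}(iii) and (iv).
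\end{proof}

\section{Global robustness of BICs}\label{sec:global}

\subsection{The index formula}

We can now prove the main result.

\begin{theorem}\label{thm:main}
The total index of every sliding family is
\begin{equation}\label{eq:main}
 \ind(Y)=\sum_{\delta\in X_0}\sigma(\delta)\,\Phi(\epsilon_\delta)
 =\sum_{\delta\in X_0}\sigma(\delta)\sum_{m\notin Z_0}g_m(\epsilon_\delta)\prod_{m'\in Z_0}\bigl(s\cdot(m-m')\bigr)^{2\nu}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. Reduction to finite dimensions.}
Choose $O'\supset\Sigma$ as in Definition~\ref{def:index}. The complement in $X$ of its preimage is compact, contains $X_0$ and carries no BIC. By \eqref{eq:lower}, for large $N$ the pair $(A^N_\delta,B_\delta)$ has no singular point there. Hence $\ind(Y)=\ind(A^N_\delta,B_\delta;Y)$.

Let $\delta\in X_0$. By nonresonance, $1$ is not an eigenvalue of $C_\delta$ on $\bigoplus_{m\notin Z_0}\mathbb H_m$. Lemma~\ref{lem:layer}(ii) and norm convergence show that, for large $N$, the matrix $A^N_\delta$ has exactly $g_m(\epsilon_\delta)$ negative eigenvalues on $V_N\cap\mathbb H_m$, for every closed $m$. Fix such an $N$.

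\emph{Step 2. The index depends only on the values at the fixed points.}
Let $(A_\delta,D_\delta)$ be any continuous equivariant pair on all of $X$ that agrees with $(A^N_\delta,B_\delta)$ on $X_0$. The linear homotopy between the two pairs is equivariant and is constant on $X_0$. Its singular set is closed in $X\times[0,1]$ and misses $X_0\times[0,1]$. Its image in $Y\times[0,1]$ is therefore compact, and the two pairs have the same index.

\emph{Step 3. A model pair.}
Take disjoint linearizing charts $|z|\le1$ around the fixed points. Consider the chart at $\delta\in X_0$. Choose an orthonormal eigenbasis $v_j$ of $A^N_\delta$ with $v_j\in\mathbb H_{m_j}$ and eigenvalues $a_j$. Choose $c_j>0$ such that $a_j+c_j/2>0$, and such that the radii $r_j=-a_j/c_j$ belonging to negative eigenvalues are distinct. In this basis put
\[
 A_z=\operatorname{diag}(a_j+c_j|z|),\qquad|z|\le\tfrac12 .
\]
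For $\frac12\le|z|\le1$, interpolate linearly in $|z|$ to the identity. Put $D_z=(1-|z|)B_\delta$. Outside the charts let $A=I$ and $D=0$.

This pair is continuous and equivariant, and it has the required values on $X_0$. Away from $X_0$, the matrix $A$ is invertible except on the spheres $|z|=r_j$, where its kernel is $\mathbb Cv_j$. By Lemma~\ref{lem:finite}(i) and (iii), the total index is the sum of the indices of the rank-one pairs
\[
 (a_j+c_j|z|,\ b(z)),\qquad b(z)=D_zv_j,
\]
on thin shells around these spheres.

\emph{Step 4. The contribution of one sphere.}
Let $m'_1,\dots,m'_n$ be the orders of the coordinates of $W$, so that each open order occurs $2\nu$ times. Equivariance of the rank-one pair means that
\begin{equation}\label{eq:weights}
 b_l(e^{\bi\theta}z)=e^{\bi w_l\theta}b_l(z),\qquad w_l=s\cdot(m_j-m'_l),\qquad l=1,\dots,n .
\end{equation}
Whatever $b$ is, the singular points lie on the compact sphere $|z|=r_j$. By a linear homotopy we may thus replace $b$ by any continuous map satisfying \eqref{eq:weights}. With $z=(z_0,\dots,z_n)$, we take
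\[
 b_l(z)=z_l^{\,w_l}\ \text{ if }w_l\ge0,\qquad b_l(z)=\overline{z_l}^{\,|w_l|}\ \text{ if }w_l<0 .
\]
If some $w_l$ vanishes, then $b_l=1$ and the index is zero.

Otherwise the only singular orbit is that of $(r_j,0,\dots,0)$. The slice on which $z_0$ is real and positive gives coordinates $(z_0,z_1,\dots,z_n)\in\mathbb R\times\mathbb C^n$ on $Y$. At the singular point, the generator of the action points along $\operatorname{Im}z_0$. These coordinates therefore have orientation $\sigma(\delta)$. In them the map $(a_j+c_j|z|,b)$ has the same local degree as $(z_0-r_j,b)$, namely $w_1\cdots w_n$. In both cases the sphere contributes
\[
 \sigma(\delta)\prod_{m'\in Z_0}\bigl(s\cdot(m_j-m')\bigr)^{2\nu}.
\]
This vanishes when $m_j$ is open. By Step 1, each closed order $m$ occurs for exactly $g_m(\epsilon_\delta)$ spheres. Summing over the spheres and the fixed points proves \eqref{eq:main}.
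\end{proof}

\begin{corollary}\label{cor:robust}
Suppose that the right side of \eqref{eq:main} is nonzero. Then $\epsilon_\delta$ has a BIC at $(\beta,k)$ for some $\delta\in X\setminus X_0$. The same holds for every other sliding family on $X$ with the same structures at $X_0$. If $\Sigma$ is finite, the local indices add up to \eqref{eq:main}. If they all equal $\pm1$, then $\Sigma$ has at least $|\ind(Y)|$ points.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:index}.
\end{proof}

\subsection{Global continuation from guided modes}

We next add one parameter, so that BICs form branches. Let $\Lambda\subset\mathbb R$ be an open interval, and let the circle act on $\Lambda\times\mathbb C^{n+1}$ by $\theta\cdot(\lambda,z)=(\lambda,e^{\bi\theta}z)$.

\begin{theorem}\label{thm:branch}
Let $\epsilon_{\lambda,z}$ be a continuous family on $\Lambda\times\mathbb C^{n+1}$ that satisfies \eqref{eq:slide}. Assume that $\epsilon_{\lambda,0}$ is layered and nondecreasing in $\lambda$. Let $\lambda_*\in\Lambda$ satisfy $\Phi(\epsilon_{a,0})<\Phi(\epsilon_{b,0})$ whenever $a<\lambda_*<b$. Then $(\lambda_*,0)$ belongs to the set $\Sigma_1$ of parameters with a BIC, and its connected component in $\Sigma_1$ is not compact.
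\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:op}(ii) and \ref{lem:layer}(ii), $\Phi(\epsilon_{\lambda,0})$ is constant near any nonresonant value of $\lambda$. Hence $(\lambda_*,0)\in\Sigma_1$.

Suppose that its component is compact. The set $\Sigma_1$ is closed, hence locally compact. The component is therefore contained in a compact, relatively open subset $\Sigma_2$ of $\Sigma_1$. Since orbits are connected, $\Sigma_2$ is invariant. By averaging, we obtain an invariant smooth function $\varphi$ of compact support that equals $1$ on $\Sigma_2$ and $0$ on $\Sigma_1\setminus\Sigma_2$.

Let $c\in(0,1)$ be a regular value, and orient $X=\{\varphi=c\}$ as the boundary of $\{\varphi>c\}$. The restriction to $X$ has no BIC. On the axis $z=0$ the gradient of $\varphi$ is parallel to the axis, so $X$ meets the axis transversally. Thus $\{\varphi>c\}$ meets the axis in finitely many intervals $(a_j,b_j)$, one of which contains $\lambda_*$. The endpoints are the fixed points of $X$, with $\sigma=1$ at $b_j$ and $\sigma=-1$ at $a_j$. Theorem~\ref{thm:main} gives
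\[
 0=\sum_j\bigl(\Phi(\epsilon_{b_j,0})-\Phi(\epsilon_{a_j,0})\bigr).
\]
By Lemma~\ref{lem:layer}(iii) every term is nonnegative, and one is positive. This is a contradiction.
\end{proof}

\begin{remark}
Let $\ell=1$ and $\epsilon_1>1$. Take any bounded, compactly supported profiles $q_0,\dots,q_n\ge0$ on $\Omega$, and set
\[
 \epsilon_{\lambda,z}=1+(\epsilon_1-1)\mathbf 1_{\{0<y<\lambda\}}+\sum_{j=0}^n|z_j|\,q_j(x-\arg z_j,y),\qquad\lambda>0 .
\]
The slab is resonant only at the isolated thicknesses \eqref{eq:cutoff} below. From each of them there issues a connected set of BICs that is unbounded or approaches $\lambda=0$.
\end{remark}

\section{Sufficient conditions for the existence of a BIC}\label{sec:exist}

\subsection{A single binary pattern}

The next theorem covers slabs with through holes and surface reliefs of a given depth.

\begin{theorem}\label{thm:pattern}
Let $\epsilon_-\le\epsilon_+$ be nonresonant layered structures with $g_m(\epsilon_-)<g_m(\epsilon_+)$ for some closed order $m$. Then there is a real trigonometric polynomial $p$, of degree at most $2n+1$ in each variable, such that
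\[
 \epsilon(x,y)=\begin{cases}\epsilon_+(y),&p(x)>0,\\ \epsilon_-(y),&p(x)\le0,\end{cases}
\]
is primitive and has a BIC at $(\beta,k)$. For $\ell=1$, the pattern has at most $4N_0+1$ ridges per period.
\end{theorem}

\begin{proof}
For the given $m$, choose $s$ with $s\cdot(m-m')\ne0$ for all $m'\in Z_0$. Lemma~\ref{lem:layer}(iii) then gives $\Phi(\epsilon_+)>\Phi(\epsilon_-)$. We construct a sliding family of binary patterns on a sphere.

For $\ell=1$, let $S_0=\{1\}$ and $S_j=\{2j,2j+1\}$ for $1\le j\le n$. For $\ell=2$, let $S_j=\{(1,2j),(1,2j+1)\}$ for $0\le j\le n$. These sets are disjoint, each generates $\mathbb Z^\ell$, and their union $S$ is disjoint from $-S$. For a measurable $\chi:\mathbb T\to[0,1]$ with Fourier coefficients $\chi_r$, put
\[
 \mu(\chi)=\bigl(\chi_0-\tfrac12,(\chi_r)_{r\in S}\bigr)\in\mathbb R\times\mathbb C^S .
\]
The range $\mathcal M$ of $\mu$ is compact and convex. It contains $0$ in its interior, as one sees by adding small trigonometric polynomials to $\frac12$.

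Each point of $\partial\mathcal M$ comes from exactly one $\chi$. Indeed, a supporting hyperplane shows that $\chi$ maximizes $\int p\chi$ for some nonzero real trigonometric polynomial $p$ with frequencies in $\{0\}\cup S\cup(-S)$. Hence $\chi=\mathbf 1_{\{p>0\}}$ almost everywhere. By uniqueness and weak-$*$ compactness, $\chi$ depends weak-$*$ continuously on the boundary point. For indicator functions we have $\|\chi-\widetilde\chi\|_{L^1}=\int(\chi+\widetilde\chi-2\chi\widetilde\chi)$, so the dependence is also continuous in $L^1$.

Let $X$ be the unit sphere in $\mathbb R\times\mathbb C^{n+1}$, with the action $\theta\cdot(t,z)=(t,e^{\bi\theta}z)$. To $(t,z)\in X$ assign the nonzero vector with first component $t$ and remaining components
\[
 |z_j|\,e^{-\bi(s\cdot r)\arg z_j},\qquad r\in S_j,\quad 0\le j\le n .
\]
The ray through this vector meets $\partial\mathcal M$ in one point, which depends continuously on $(t,z)$. Let $\chi_{t,z}$ be the corresponding indicator function. By uniqueness,
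\[
 \chi_{t,e^{\bi\theta}z}(x)=\chi_{t,z}(x-\theta s),\qquad\chi_{1,0}=1,\qquad\chi_{-1,0}=0 .
\]
Thus $\epsilon_-+(\epsilon_+-\epsilon_-)\chi_{t,z}$ is a sliding family. With the boundary orientation of the sphere, its total index is $\Phi(\epsilon_+)-\Phi(\epsilon_-)>0$.

By Corollary~\ref{cor:robust}, there is a BIC at a point with $z_j\ne0$ for some $j$. At that point the Fourier coefficients of the pattern are nonzero on $S_j$. Since $S_j$ generates $\mathbb Z^\ell$, the structure is primitive. For $\ell=1$, the polynomial $p$ has at most $2(2n+1)$ zeros, which gives the bound on the number of ridges.
\end{proof}

\subsection{The minimal thickness}

Consider a uniform slab of permittivity $\epsilon_1$ and thickness $h$. Let $\xi_0=\min_{m\notin Z_0}|m+\beta|$ and assume $\epsilon_1k^2>\xi_0^2$. For each closed order with $|m+\beta|^2<\epsilon_1k^2$, put $\gamma_m=(\epsilon_1k^2-|m+\beta|^2)^{1/2}$. By the dispersion relation of a symmetric slab \cite[Chapter 1]{Ma}, $g_m$ is the number of \emph{cutoffs}
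\begin{equation}\label{eq:cutoff}
 \frac1{\gamma_m}\Bigl(j\pi+2\arctan\frac{\rho\,\kappa_m}{\gamma_m}\Bigr),\qquad j=0,1,2,\dots,
\end{equation}
that are smaller than $h$. Here $\rho=1$ in case (E), $\rho=\epsilon_1$ in case (H), and both values occur in case (M). The slab is resonant exactly when $h$ is a cutoff.

Let $h_c$ be the smallest cutoff. In cases (E) and (M),
\[
 h_c=\frac{2}{\sqrt{\epsilon_1k^2-\xi_0^2}}\arctan\sqrt{\frac{\xi_0^2-k^2}{\epsilon_1k^2-\xi_0^2}} .
\]

\begin{theorem}\label{thm:thick}
Let $\mathcal E_h$ be the class of structures with $1\le\epsilon\le\epsilon_1$ and with $\epsilon=1$ outside $0<y<h$.
\begin{enumerate}[label=(\roman*).]
\item If $h>h_c$, then $\mathcal E_h$ contains a primitive structure with a BIC at $(\beta,k)$. It can be taken to be a perforated uniform slab of permittivity $\epsilon_1$, of thickness exactly $h$ unless $h$ is a cutoff.
\item In cases (E) and (M), assume $\epsilon_1k^2\ge2\xi_0^2$. If $h<h_c$, then no structure in $\mathcal E_h$ has a BIC at $(\beta,k)$.
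\end{enumerate}
\end{theorem}

\begin{proof}
(i). Apply Theorem~\ref{thm:pattern} with $\epsilon_-=1$ and with $\epsilon_+$ the slab. If $h$ is a cutoff, decrease it slightly first.

(ii). Let $u$ be a BIC, and put $J=(\epsilon-1)u\ne0$ and $q_1=\epsilon_1-1$. Then
\begin{equation}\label{eq:energy}
 (u,J)=\int_{\Omega_0}(\epsilon-1)|u|^2\ge\|J\|^2/q_1 .
\end{equation}
We show that $(u_m,J_m)<\|J_m\|^2/q_1$ whenever $J_m\ne0$. Summing over $m$ then contradicts \eqref{eq:energy}.

Let $m$ be closed. The uniform slab of thickness $h$ is nonresonant and has $g_m=0$, so its operator $I-C_\epsilon$ is positive on $\mathbb H_m$. By \eqref{eq:C}, this means that $((K-\Pi)v,v)<\|v\|^2/q_1$ for every nonzero $v\in\mathbb H_m$ supported in the slab. Lemma~\ref{lem:free} gives the claim.

Let $m$ be open. At the closed order that realizes $\xi_0$, the hypothesis gives $\gamma^2\ge\epsilon_1k^2/2\ge\xi_0^2>\kappa^2$. Therefore
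\[
 h<h_c<\frac{\pi}{2\gamma}<\frac{\pi}{k\sqrt{\epsilon_1}} .
\]
Outside $[0,h]$, the function $u_m$ is an $L^2$ solution of $u_m''+\alpha_m^2u_m=0$, so it vanishes. Expand $u_m$ and $J_m$ on $[0,h]$ in the orthogonal basis $e^{\bi\zeta y}$, $\zeta\in(2\mathbb Z+1)\pi/h$. Their Fourier transforms are continuous, so \eqref{eq:fourier} holds at these values of $\zeta$. There $|\xi|^2\ge\pi^2/h^2>\epsilon_1k^2$, and hence
\[
 \frac{k^2P}{|\xi|^2-k^2}-(I-P)<\frac1{q_1}I .
\]
Parseval's identity gives the claim.
\end{proof}

\subsection{Stacks of gratings of arbitrary shape}

Divide the slab $0<y<h$ into layers numbered $0,\dots,n$. In layer $j$ choose any $L^1$-continuous path of sets $\mathcal D_j(t)$, $0\le t\le1$, from the empty set to the whole layer. Examples are a rectangular ridge of growing width and a growing rod clipped to the layer.

Fill the translates $\mathcal D_j(t_j)+(\theta_js,0)$ with permittivity $\epsilon_1$. Up to a common translation, the stack depends on $n+1$ filling parameters and $n$ relative shifts. For $T\subset\{0,\dots,n\}$, let $\epsilon_T$ be the layered structure in which the layers of $T$ are full and the others are empty.

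\begin{corollary}\label{cor:stack}
If all $\epsilon_T$ are nonresonant, then the total index of the stack is
\begin{equation}\label{eq:stack}
 \sum_{T\subset\{0,\dots,n\}}(-1)^{n+1-|T|}\,\Phi(\epsilon_T),
\end{equation}
whatever the shapes $\mathcal D_j(t)$ are. In cases (E) and (M), suppose that the layers have equal thickness, that $h_c<h<(1+1/n)h_c$, and that $h$ is not a cutoff. Then all $\epsilon_T$ are nonresonant, and \eqref{eq:stack} is positive for a suitable $s$.
\end{corollary}

\begin{proof}
The shift $\theta_j$ has no effect when $t_j\in\{0,1\}$, so $(t_j,\theta_j)$ ranges over a two-sphere. We take $X=(\mathbb S^2)^{n+1}$ with the diagonal rotation. Its fixed points give the structures $\epsilon_T$, and it is free elsewhere. Orient each factor so that its full pole has sign $+1$. Its empty pole then has sign $-1$, and \eqref{eq:stack} follows from Theorem~\ref{thm:main}.

Under the further hypotheses, a proper subset $T$ has total thickness $h'<h_c$. For closed $m$, the operator $K-\Pi$ on $\mathbb H_m$ is bounded above by convolution with $k^2e^{-\kappa_m|y|}/(2\kappa_m)$. Closing the gaps between the full layers increases this kernel pointwise. On an interval of length $h'$ its operator norm is less than $1/(\epsilon_1-1)$, because $h'$ is below every cutoff with $\rho=1$. Hence $\epsilon_T$ is nonresonant and $\Phi(\epsilon_T)=0$.

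Only the full slab contributes to \eqref{eq:stack}. It has $g_m>0$ for some $m$, and we choose $s$ with $s\cdot(m-m')\ne0$ for all $m'\in Z_0$.
\end{proof}

The stack with a BIC has $0<t_j<1$ for some $j$. It is therefore primitive if the intermediate shapes are.

\subsection{An example}

Take case (E) with $\epsilon_1=10$ and $(\beta,k)=(0.2206,0.6173)$, the values of Example 2 in \cite{LZ}. Then $Z_0=\{0\}$, $n=2$ and $\Phi=\sum m^2g_m$. Only the orders $m=-1,1,-2$ can be guided. Their cutoffs below $\pi$ are, to three decimals,
\[
 m=-1:\ 0.290,\ 2.046;\qquad m=1:\ 0.794,\ 2.856;\qquad m=-2:\ 2.797 .
\]

\begin{itemize}
\item No structure with $1\le\epsilon\le10$ and thickness below $0.29$ has a BIC at this point.
\item For $0.291<h<0.435$, every stack of three equal layers has total index $1$. Three filling parameters and two shifts can thus be chosen to give an exact BIC, for arbitrary shapes in the layers.
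\item For $h=\pi$ the slab has $\Phi=2+2+4=8$. Some primitive lamellar grating of this height, with at most five ridges per period, has a BIC at this point.
\end{itemize}

\section{Optimality of the number of parameters}\label{sec:sharp}

In this section we consider case (E) with $2\beta\notin\mathbb Z$. The count $2n+1$ was derived in \cite{AYLL} for generic BICs. We show that no family with fewer parameters contains BICs stably, however degenerate they are. We use the unique continuation property of \eqref{eq:gov}: for bounded $\epsilon$, a solution that vanishes on a nonempty open set vanishes everywhere \cite[Section 17.2]{Ho}.

\begin{lemma}\label{lem:product}
Let $\epsilon=1$ for $y>d_1$. Let $u$ be a BIC and $v$ a bounded solution of \eqref{eq:gov}. If $\operatorname{Re}(u\overline v)=0$ on a nonempty open subset of $\{y>d_1\}$, then $v=\bi cu$ for some $c\in\mathbb R$.
\end{lemma}

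\begin{proof}
By analyticity, the identity holds for all $y>d_1$. Since $2\beta\notin\mathbb Z$, the numbers $\kappa_m$ are distinct. By unique continuation, there are thus a closed order $m_0$ and $a\ne0$ with $e^{\kappa_{m_0}y}u\to ae^{\bi m_0x}$ as $y\to\infty$. It follows that
\[
 \operatorname{Re}\sum_{m\in Z_0}a\,\overline{v_m(y)}\,e^{\bi(m_0-m)x}\to0
\]
uniformly in $x$. The set $Z_0$ is an interval of integers that does not contain $m_0$, so the numbers $m_0-m$ are nonzero and have one sign. Hence $v_m(y)\to0$ for open $m$. As $v_m''+\alpha_m^2v_m=0$, these components vanish for $y>d_1$.

Subtract $\bi cu$ from $v$, with $c\in\mathbb R$ chosen so that the coefficient of $e^{\bi m_0x-\kappa_{m_0}y}$ becomes a real multiple of $a$. This preserves $\operatorname{Re}(u\overline v)=0$. Suppose that the remainder is nonzero for $y>d_1$, and let $be^{\bi m_1x-\kappa_{m_1}y}$ be its most slowly decaying term. Then $\operatorname{Re}(a\overline be^{\bi(m_0-m_1)x})\equiv0$. This is impossible if $m_1\ne m_0$. It is also impossible if $m_1=m_0$, since $a\overline b$ is then real and nonzero. Unique continuation completes the proof.
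\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\delta\mapsto\epsilon_\delta\in L^\infty(\Omega)$ be a $C^1$ family of structures with a common $d_0$, defined near a compact set $\Delta\subset\mathbb R^{N_1}$, where $N_1\le2n$. Then there are arbitrarily small functions $\eta\ge0$ in $C_c^\infty(\Omega)$ such that $\epsilon_\delta+\eta$ has no BIC at $(\beta,k)$ for any $\delta\in\Delta$.
\end{theorem}

\begin{proof}
Enlarge $d_0$ so that all $\epsilon_\delta$ equal $1$ for $y>d_1$, where $d_1<d_0$. Put $\Omega_1=\mathbb T\times(d_1,d_0)$. In case (E) we have $\Pi=0$. With $q=\epsilon-1$, the BICs therefore correspond to the nonzero solutions $u\in\mathbb H$ of
\[
 \mathcal F(u,q):=(u-Kqu,\ Bqu)=0 .
\]
We regard $\mathbb H\times W$ as a real Hilbert space. At a BIC, consider the derivative of $\mathcal F$ with respect to $u\in\mathbb H$ and to real variations of $q$ in $C_c^\infty(\Omega_1)$. Its range is closed and of finite codimension.

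Let $(\phi,\psi)$ be orthogonal to this range, and put $v=K\phi-B^*\psi$. Varying $u$ gives $\phi=qv$, and varying $q$ gives $\operatorname{Re}(u\overline v)=0$ in $\Omega_1$. The kernel of $K$ is $-k^2\sin(\alpha_m|y|)/(2\alpha_m)$ in open orders and $k^2e^{-\kappa_m|y|}/(2\kappa_m)$ in closed ones. Moreover, $B^*\psi$ is a sum of propagating plane waves. Thus $v$ extends to a bounded solution of \eqref{eq:gov}. By Lemma~\ref{lem:product}, $v=\bi cu$. Then $B^*\psi=\bi c(Kqu-u)=0$, so $\psi=0$. The range therefore contains the real hyperplane orthogonal to $(\bi qu,0)$.

Compose $\mathcal F$ with the orthogonal projection onto this hyperplane. Restrict the field to the affine complex hyperplane $u+u^\perp$; this does not change the range, since the derivative vanishes on $\mathbb Cu$. The derivative with respect to the field now has real Fredholm index $-2-2n+1=-(2n+1)$. It becomes surjective after finitely many variations of $q$ are added, and these may be taken nonnegative. Surjectivity persists at nearby points.

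The pairs $(\delta,u)$ with $\delta\in\Delta$ and $u$ a BIC of unit norm in $\mathbb H$ form a compact set. Cover it by finitely many neighborhoods of the above kind, and let $\eta_1,\dots,\eta_r\ge0$ be all the variations used. For small $t\in\mathbb R^r$, every BIC of $\epsilon_\delta+\sum t_j\eta_j$ with $\delta\in\Delta$ lies, after scaling, in one of these neighborhoods. By the implicit function theorem, the triples $(u,\delta,t)$ lie in finitely many $C^1$ manifolds of dimension
\[
 N_1+r-(2n+1)<r .
\]
Their projections to $\mathbb R^r$ have measure zero. Choose a small $t$ with positive entries outside these projections, and put $\eta=\sum t_j\eta_j$.
\end{proof}

\section{Conclusion and future work}\label{sec:end}

The total BIC index of a sliding family is determined by the guided modes of its layered members. This turns the index from a test of local robustness into an existence criterion. The criterion holds for Maxwell's equations, for any number of channels and without symmetry. It gives BICs in binary structures at prescribed points, noncompact branches and, at sufficient contrast, a sharp thickness threshold.

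Three questions are left open.
\begin{itemize}
\item The formula shows that some member of a family has a BIC, but it does not identify that member. It would be useful to turn the homotopy in the proof of Theorem~\ref{thm:main} into a numerical continuation method.
\item Sliding does not preserve a reflection symmetry in the periodic direction. Global formulas for the two symmetry classes of \cite{LZ} that have this reflection would need a different argument.
\item We have proved Theorem~\ref{thm:sharp} only in case (E), and the sharpness of $h_c$ only in cases (E) and (M) with $\epsilon_1k^2\ge2\xi_0^2$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AYLL} A. Abdrabou, L. Yuan, W. Lu and Y. Y. Lu, Parametric dependence of bound states in the continuum: a general theory, Phys. Rev. A 107 (2023); arXiv:2205.09951.

\bibitem{AB} M. F. Atiyah and R. Bott, The moment map and equivariant cohomology, Topology 23 (1984), 1--28.

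\bibitem{BV} N. Berline and M. Vergne, Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante, C. R. Acad. Sci. Paris 295 (1982), 539--541.

\bibitem{BS} A.-S. Bonnet-Bendhia and F. Starling, Guided waves by electromagnetic gratings and non-uniqueness examples for the diffraction problem, Math. Methods Appl. Sci. 17 (1994), 305--338.

\bibitem{CP} L. Chesnel and V. Pagneux, From zero transmission to trapped modes in waveguides, J. Phys. A 52 (2019), 165304.

\bibitem{ELV} D. V. Evans, M. Levitin and D. Vassiliev, Existence theorems for trapped modes, J. Fluid Mech. 261 (1994), 21--31.

\bibitem{FRS} S. Friedland, J. W. Robbin and J. H. Sylvester, On the crossing rule, Comm. Pure Appl. Math. 37 (1984), 19--37.

\bibitem{Hi} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

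\bibitem{Hsu13} C. W. Hsu et al., Observation of trapped light within the radiation continuum, Nature 499 (2013), 188--191.

\bibitem{Hsu16} C. W. Hsu, B. Zhen, A. D. Stone, J. D. Joannopoulos and M. Solja\v{c}i\'c, Bound states in the continuum, Nat. Rev. Mater. 1 (2016), 16048.

\bibitem{Kr} A. Krasnok, A periodic table of waves trapped in open structures, arXiv:2612.15878.

\bibitem{KN} M. G. Krein and A. A. Nudel'man, \emph{The Markov Moment Problem and Extremal Problems}, American Mathematical Society, 1977.

\bibitem{Lax} P. D. Lax, The multiplicity of eigenvalues, Bull. Amer. Math. Soc. 6 (1982), 213--214.

\bibitem{LZ} Y. Y. Lu and J. Zhou, Local robustness of bound states in the continuum through scattering-matrix eigenvector continuation, arXiv:2603.08489.

\bibitem{Ma} D. Marcuse, \emph{Theory of Dielectric Optical Waveguides}, 2nd ed., Academic Press, 1991.

\bibitem{NS} R. F. Ndangali and S. V. Shabanov, Electromagnetic bound states in the radiation continuum for periodic double arrays of subwavelength dielectric cylinders, J. Math. Phys. 51 (2010); arXiv:1005.2962.

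\bibitem{OBHS} A. I. Ovcharenko, C. Blanchard, J.-P. Hugonin and C. Sauvan, Bound states in the continuum in symmetric and asymmetric photonic crystal slabs, Phys. Rev. B 101 (2020), 155303.

\bibitem{PE} R. Porter and D. V. Evans, Embedded Rayleigh--Bloch surface waves along periodic rectangular arrays, Wave Motion 43 (2005), 29--50.

\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{SV} S. P. Shipman and D. Volkov, Guided modes in periodic slabs: existence and nonexistence, SIAM J. Appl. Math. 67 (2007), 687--713.

\bibitem{Th} D. J. Thouless, Quantization of particle transport, Phys. Rev. B 27 (1983), 6083--6087.

\bibitem{YL} L. Yuan and Y. Y. Lu, On the robustness of propagating bound states in the continuum, arXiv:2608.00411.

\bibitem{Zhen} B. Zhen, C. W. Hsu, L. Lu, A. D. Stone and M. Solja\v{c}i\'c, Topological nature of optical bound states in the continuum, Phys. Rev. Lett. 113 (2014), 257401.

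\end{thebibliography}

\end{document}
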